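\documentclass[a4paper,11pt,oneside,DIV=11]{scrbook}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\setkomafont{disposition}{\bfseries}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Car}{\mathcal C}

\title{McMullen's problem for polynomial continued fractions in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter{Introduction}

This paper is about periodic continued fractions which lie in a prescribed quadratic function field and have partial quotients of small degree. We work over a finite field of characteristic $2$.

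The question comes from the real numbers. Wilson \cite{Wi} proved that a real quadratic field contains infinitely many periodic continued fractions whose partial quotients stay below a bound depending on the field. McMullen \cite{Mc} asked whether one bound serves for all fields. Mercat \cite{Me} deduced a positive answer from Zaremba's conjecture, and proofs of the latter have recently been announced by Shkredov \cite{Sh} and Zhang \cite{Zh}.

Malagoli \cite{Ma} studied the analogue for polynomials. She established it over uncountable fields, over number fields and over infinite algebraic extensions of finite fields. Over a finite field she reduced it to the polynomial version of Zaremba's conjecture, which is open. To our knowledge, there is no finite base field for which a uniform bound was known even for a positive proportion of the quadratic fields.

\medskip

Let $k=\F_q$, where $q$ is a power of $2$, and put $K=k(X)$ and $K_\infty=k((X^{-1}))$. Every $\alpha\in K_\infty\setminus K$ has an expansion
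\[
\alpha=[a_0,a_1,a_2,\dots]=a_0+\cfrac{1}{a_1+\cfrac{1}{a_2+\ddots}}
\]
with \emph{partial quotients} $a_n\in k[X]$, non-constant for $n\ge1$. A \emph{real quadratic field} is a quadratic extension $L$ of $K$ inside $K_\infty$. The expansion of any $\alpha\in L\setminus K$ is eventually periodic. We call its shortest repeating block, up to cyclic shifts, a \emph{period of $L$}. A period is \emph{$m$-bounded} if all its entries have degree at most $m$. Set
\[
m(L)=\min\{m\mid L\text{ has infinitely many $m$-bounded periods}\}.
\]
McMullen's problem asks whether $m(L)$ is bounded independently of $L$.

Our main result bounds $m(L)$ by local data alone, with no reference to the genus or the fundamental unit. By a \emph{prime} we mean a monic irreducible polynomial. It is \emph{non-split} in $L$ if it is inert or ramified.

\begin{thm}\label{main}
Let $P_1\neq P_2$ be primes which are non-split in the real quadratic field $L$, and let $m=\deg P_1+\deg P_2-1$. Then $m(L)\le m$. More precisely, there is $c>1$ such that for all large $n$ the field $L$ has at least $c^n$ periods which are $m$-bounded and of length at most $n$.
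\end{thm}

For instance, two non-split primes of degree $1$ give exponentially many periods made of linear polynomials. Most fields have non-split primes of very small degree, so McMullen's problem has a positive answer on average. It also has one, for each $\varepsilon>0$, outside a proportion $\varepsilon$ of the fields.

\begin{thm}\label{density}
Let $N_d$ be the number of primes of degree at most $d$, so that $N_1=q$ and $N_d\ge q^d/d$. Among the real quadratic fields of genus $g$, the proportion with $m(L)>2d-1$ is at most
\[
(N_d+1)\,2^{-N_d}+q^{\,4q^d-g}.
\]
As $g\to\infty$, the mean of $m(L)$ over these fields has upper limit at most $1+(q+2)\,2^{2-q}\le5$.
\end{thm}

For the remaining fields we obtain a logarithmic bound.

\begin{thm}\label{allfields}
Every real quadratic field $L$ of genus $g$ satisfies
\[
m(L)\le 2\,\lceil 2\log_q(2g+2)\rceil-1 .
\]
In particular, $m(L)=1$ whenever $q\ge(2g+2)^2$.
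\end{thm}

Over $\F_2$ we can decide exactly when the optimal bound $1$ holds.

\begin{thm}\label{binary}
Let $q=2$. For a real quadratic field $L$, the following are equivalent:
\begin{enumerate}
\item $L$ has a period made of linear polynomials;
\item $m(L)=1$;
\item both $X$ and $X+1$ are non-split in $L$.
\end{enumerate}
The proportion of fields of genus $g$ with these properties tends to $4/9$.
\end{thm}

\begin{rem}
These results fall short of a complete solution of McMullen's problem over $\F_q$. We do not prove that $m(L)$ is bounded over \emph{all} fields, because in rare fields every prime of small degree splits (see Section \ref{sec-limit}). We prove nothing in odd characteristic.
\end{rem}

The proofs use the differential equation
\[
(R\alpha)'+\alpha^2=U^2,\qquad R=P_1P_2,
\]
for a suitable polynomial $U$. It has no solution in $K$, because of an obstruction at $P_1$ and $P_2$. This forces its solutions in $K_\infty$ to have small partial quotients (Chapter \ref{ch-equation}). The obstruction has order $2$, so it disappears in any quadratic field in which neither prime splits (Chapter \ref{ch-solutions}). The symmetries of the equation then turn one solution into many periods (Chapter \ref{ch-count}). Finally, Chapter \ref{ch-primes} supplies the non-split primes.

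Several ingredients are known. For $q=2$, $R=X^2+X$ and $U=1$, the equation is the description by Baum and Sweet \cite{BS} of the series with linear partial quotients; see Lauder \cite{La} for generalisations in characteristic $2$. Mesirov and Sweet \cite{MS} used the additivity of this description for Zaremba's problem with irreducible denominators. Bounding approximations by substituting them into a differential equation goes back to Kolchin \cite{Ko}. Proposition \ref{localglobal} is a form of the classical Hasse principle for quaternion algebras. The control of period lengths by Frobenius powers of a unit is in the spirit of de Mathan and Teuli\'e \cite{dMT}. What we add is to adapt the equation to a given field $L$ and to solve it there.

\section{Notation reference}

\begin{center}
\begin{tabular}{ll}
Symbol & Description\\
\hline
$k$, $q$ & finite field of characteristic $2$, and its order\\
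$K$, $K_\infty$ & $k(X)$ and $k((X^{-1}))$\\
$\ord$ & valuation of $K_\infty$, with $\ord X=-1$\\
$f'$ & derivative with respect to $X$\\
$L$, $g$ & real quadratic field and its genus\\
$\OO$ & integral closure of $k[X]$ in $L$\\
$\bar\alpha$ & conjugate of $\alpha\in L$ over $K$\\
\hline
$a_n$, $\alpha_n$ & partial and complete quotients of $\alpha$\\
$u_n/v_n$ & convergents of $\alpha$\\
$\Lambda(\alpha)$ & the module $k[X]+k[X]\,\alpha$\\
\hline
$\Car$ & Cartier operator\\
$\inv_w(\omega)$ & trace to $\F_2$ of the residue of $\omega$ at the place $w$\\
$\wp(z)$ & $z^2+z$\\
\hline
\end{tabular}
\end{center}

\chapter{Continued fractions}

We collect what we need about continued fractions, and bound the length of a period in terms of a unit. None of this is new. We include the proof of the bound because the literature often excludes characteristic $2$.

\section{Convergents}

Let $\alpha\in K_\infty\setminus K$. Write $\alpha_n=[a_n,a_{n+1},\dots]$ for the complete quotients and $u_n/v_n=[a_0,\dots,a_n]$ for the convergents, with $u_n,v_n$ given by the usual recursion. Put $\theta_n=u_n+v_n\alpha$. The following facts hold over any base field (see \cite{Sc}). For $n\ge0$,
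\begin{equation}\label{eq-basic}
\ord\theta_n=\deg v_{n+1}=\deg v_n+\deg a_{n+1},
\qquad \alpha_{n+2}=\theta_n/\theta_{n+1},
\end{equation}
and $\theta_n,\theta_{n+1}$ form a basis of $\Lambda(\alpha)$. Moreover, \emph{Legendre's criterion} holds: if $u$ and $v\ne0$ are coprime polynomials with $\ord(u+v\alpha)>\deg v$, then $(u,v)$ is a constant multiple of some $(u_n,v_n)$.

\begin{lemma}\label{homothetic}
If $\alpha,\beta\in L\setminus K$ have the same period, then $\Lambda(\beta)=\lambda\,\Lambda(\alpha)$ for some $\lambda\in L^\times$.
\end{lemma}
\begin{proof}
The two expansions share their complete quotients from some point on, and $\Lambda(\alpha)=\theta_{n+1}\Lambda(\alpha_{n+2})$ by \eqref{eq-basic}.
\end{proof}

\section{Units and period length}

An element of $K$ which is a square in $K_\infty$ has derivative $0$, so it is a square in $K$. Hence every real quadratic field $L$ is separable over $K$, and the infinite place splits in it. By the unit theorem \cite[Chapter 14]{Ro}, the group $\OO^\times/k^\times$ is infinite cyclic, and $\ord$ embeds it in $\mathbb Z$.

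\begin{prop}\label{length}
Let $\alpha\in L\setminus K$. Suppose that $\eta\in L$ satisfies $\eta\Lambda(\alpha)=\Lambda(\alpha)$ and $\rho=\ord\eta>0$. Then the expansion of $\alpha$ is eventually periodic, with a period of length at most $2(q-1)\rho$.
\end{prop}
\begin{proof}
The norm of $\eta$ is the determinant of an automorphism of $\Lambda(\alpha)$, so it is constant and $\ord\bar\eta=-\rho$. Write $\eta\theta_n=u+v\alpha$. As $\eta\theta_n$ is part of a basis, $u$ and $v$ are coprime. We have
\[
v_n(\alpha+\bar\alpha)=\theta_n+\bar\theta_n,
\qquad
v\,(\alpha+\bar\alpha)=\eta\theta_n+\bar\eta\bar\theta_n .
\]
For large $n$ the second summand dominates in both sums, so $\deg v=\deg v_n+\rho$. Also $\ord(\eta\theta_n)=\deg v_{n+1}+\rho>\deg v$. Legendre's criterion now gives $\eta\theta_n\in k^\times\theta_{n+l}$ for some $l$, and
\[
\deg v_{n+l}=\deg v_n+\rho,\qquad \deg v_{n+l+1}=\deg v_{n+1}+\rho .
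\]
The first equation shows $1\le l\le\rho$. The second shows that the same $l$ belongs to the index $n+1$. Therefore $\alpha_{N+l}\in k^\times\alpha_N$ for $N=n+2$.

Multiplying a series by $\mu\in k^\times$ multiplies its complete quotients alternately by $\mu$ and $\mu^{-1}$. It follows that $\alpha_{N+2l}=\nu\,\alpha_N$ for some $\nu\in k^\times$, and then $\alpha_{N+2lj}=\nu^j\alpha_N$ for all $j\ge0$. Take $j=q-1$.
\end{proof}

\begin{rem}
Such an $\eta$ always exists. Choose a polynomial $M\ne0$ with $M\OO\Lambda(\alpha)\subset\Lambda(\alpha)$. Since $\OO/M\OO$ is finite, there is a unit $\eta\equiv1 \bmod M\OO$ with $\ord\eta>0$. Both $\eta$ and $\eta^{-1}$ map $\Lambda(\alpha)$ into itself.
\end{rem}

\chapter{A differential equation}\label{ch-equation}

In this chapter we attach a differential equation to a pair of primes, and bound the partial quotients of its solutions. The equation is best understood through differential forms, so we begin with these.

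\section{Residues and the Cartier operator}

Let $F$ be $K$ or a real quadratic field. Its constant field is $k$. The derivation $d/dX$ extends uniquely from $K$ to $F$, and so agrees with the termwise derivative of $K_\infty$. Its kernel in $F$ consists of the squares, and $f''=0$ for every $f$.

Each $\beta\in F$ is uniquely of the form $\beta_0^2+X\beta_1^2$, and then $\beta'=\beta_1^2$. The \emph{Cartier operator} is the additive map $\Car(\beta\,dX)=\beta_1\,dX$. It does not depend on the choice of the separating variable $X$. At a place $w$, with residue field $k(w)$ and uniformiser $\pi$, it reads
\begin{equation}\label{eq-cartier}
\Car\Bigl(\sum_i c_i\pi^i\,d\pi\Bigr)=\sum_i c_{2i+1}^{1/2}\,\pi^i\,d\pi .
\end{equation}
For a differential $\omega$ of $F$ we put
\[
\inv_w(\omega)=\Tr_{k(w)/\F_2}\Res_w\omega .
\]
By \eqref{eq-cartier}, the operator $\Car$ replaces each residue by its square root. Hence
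\begin{equation}\label{eq-invzero}
\inv_w(\omega+\Car\omega)=0\quad\text{for all }w.
\end{equation}
We also use the residue theorem and the compatibility of residues with traces \cite{Ta}. They give
\begin{equation}\label{eq-residue}
\sum_w\inv_w(\omega)=0,
\qquad
\sum_{w\mid v}\inv_w(\beta\,dX)=\inv_v\bigl(\Tr_{F/K}(\beta)\,dX\bigr)
\end{equation}
for every place $v$ of $K$.

\section{Choice of the equation}

Fix primes $P_1\ne P_2$ and let $R=P_1P_2$. For $U\in k[X]$, the residue of
\[
\omega_0=\frac UR\,dX
\]
at $P_i$ is the class of $U/R'$ modulo $P_i$. By the Chinese remainder theorem, we can choose $U$ so that both residues have trace $1$. We fix such a $U$, which is necessarily non-zero. The form $\omega_0$ is regular at the other primes, and the residue theorem takes care of infinity. So for the places $v$ of $K$,
\begin{equation}\label{eq-inv0}
\inv_v(\omega_0)=1\iff v\in\{P_1,P_2\}.
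\end{equation}
Our equation is
\begin{equation}\label{eq-main}
(R\alpha)'+\alpha^2=U^2 .
\end{equation}
For $\alpha=R\beta$ its left side equals $R^2(\beta'+\beta^2)$. Taking square roots, we see that $\alpha\in F$ is a solution if and only if
\begin{equation}\label{eq-forms}
(1+\Car)(\beta\,dX)=\omega_0 .
\end{equation}

\begin{prop}\label{norational}
Equation \eqref{eq-main} has no solution in $K$.
\end{prop}
\begin{proof}
By \eqref{eq-invzero} and \eqref{eq-inv0}, the two sides of \eqref{eq-forms} would have different invariants at $P_1$.
\end{proof}

\section{Partial quotients of a solution}

\begin{prop}\label{bounded}
Let $\alpha\in K_\infty$ be a solution of \eqref{eq-main}. Then $\deg a_n\le\deg R-1$ for all $n\ge1$.
\end{prop}
\begin{proof}
By Proposition \ref{norational}, $\alpha$ is irrational. Let $u/v=u_{n-1}/v_{n-1}$, and consider
\[
E=\Bigl(R\,\frac uv\Bigr)'+\frac{u^2}{v^2}+U^2=\frac{(Ruv)'+u^2+U^2v^2}{v^2}.
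\]
The numerator is a polynomial, and it is non-zero by Proposition \ref{norational}. Thus $\ord E\le2\deg v$.

The error $\delta=\alpha+u/v$ has $\ord\delta=2\deg v+\deg a_n$ by \eqref{eq-basic}. The left side of \eqref{eq-main} is additive in $\alpha$, so $E=(R\delta)'+\delta^2$. Since $\ord\delta^2>2\deg v$, we conclude
\[
2\deg v\ge\ord (R\delta)'\ge\ord(R\delta)+1=2\deg v+\deg a_n-\deg R+1.
\qedhere
\]
\end{proof}

Over $\F_2$ there is a converse. For the primes $X$ and $X+1$ we may take $U=1$.

\begin{prop}[Baum--Sweet \cite{BS}]\label{baumsweet}
Let $q=2$. If $\alpha=[0,a_1,a_2,\dots]$ with all $a_n$ linear, then $((X^2+X)\alpha)'+\alpha^2=1$.
\end{prop}
\begin{proof}
A series $\sum_{i\ge1}s_iX^{-i}$ solves this equation exactly when $s_1=1$ and $s_{2j+1}=s_{2j}+s_j$ for $j\ge1$. So $s_2,s_4,\dots$ can be chosen freely. By Proposition \ref{bounded}, each such solution has $a_1,a_2,\ldots\in\{X,X+1\}$. By \eqref{eq-basic}, its partial quotients $a_1,\dots,a_n$ determine $s_1,\dots,s_{2n}$.

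The $2^n$ choices of $s_2,s_4,\dots,s_{2n}$ therefore give $2^n$ different words $a_1,\dots,a_n$, that is, all words in $X$ and $X+1$ of length $n$. Hence the given $\alpha$ is a limit of solutions, and so it is a solution.
\end{proof}

\chapter{Solutions in a quadratic field}\label{ch-solutions}

We now determine the real quadratic fields in which \eqref{eq-main} is solvable. The first step is to see that \eqref{eq-invzero} is the only obstruction.

\section{A local-global principle}

As before, $F$ is $K$ or a real quadratic field.

\begin{prop}\label{localglobal}
A differential $\omega$ of $F$ lies in the image of $1+\Car$ if and only if $\inv_w(\omega)=0$ for all places $w$.
\end{prop}
\begin{proof}
The condition is necessary by \eqref{eq-invzero}. Suppose that it holds. We may replace $\omega$ by $\Car\omega$, because the difference lies in the image. By \eqref{eq-cartier}, this creates no new poles and lowers the order of every multiple pole. So we may assume that all poles of $\omega$ are simple.

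Choose a finite non-empty set $S$ of places which contains the poles, and for which the ring of $S$-integers is principal. This is possible since the class number is finite. Let $V$ be the finite group of differentials with at most simple poles in $S$ and no other poles. It contains $\omega$ and is stable under $\Car$. Let $V_0\subset V$ be the subgroup on which all $\inv_w$ vanish. Then $(1+\Car)V\subset V_0$, and it suffices to show that both subgroups have index $2^{|S|-1}$.

The index of $(1+\Car)V$ is the order of the kernel of $1+\Car$ on $V$. A form $\beta\,dX$ is fixed by $\Car$ exactly when $\beta'=\beta^2$. This holds for $\beta=f'/f$. Conversely, for $\beta\ne0$ it implies $\beta=\beta'/\beta$. So the fixed forms are the $df/f$ with $f\in F^\times$.

Such a form lies in $V$ exactly when $f$ has even order at every place outside $S$, which means that $f$ is a square times an $S$-unit. It is zero exactly when $f$ is a square. The kernel is therefore the group of $S$-units modulo squares. By the $S$-unit theorem \cite[Chapter 14]{Ro}, and because $k^\times$ has odd order, it has $2^{|S|-1}$ elements.

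On the other hand, the Riemann--Roch theorem shows that the residues of the forms in $V$ are all the families $(c_w)_{w\in S}$ with $c_w\in k(w)$ and $\sum_w\Tr_{k(w)/k}c_w=0$. Traces between finite fields are surjective. Hence $(\inv_w)_{w\in S}$ maps $V$ onto the vectors in $\F_2^S$ with sum $0$, and $V_0$ has index $2^{|S|-1}$ as well.
\end{proof}

\section{The splitting criterion}

\begin{thm}\label{criterion}
Equation \eqref{eq-main} has a solution in the real quadratic field $L$ if and only if $P_1$ and $P_2$ are both non-split in $L$.
\end{thm}
\begin{proof}
By \eqref{eq-forms} and Proposition \ref{localglobal}, we have to decide whether $\inv_w(\omega_0)=0$ for all places $w$ of $L$. Let $v$ be the place of $K$ below $w$.

If $v$ is non-split, then $w$ is the only place above it. We have $\Tr_{L/K}(U/R)=2U/R=0$, so \eqref{eq-residue} gives $\inv_w(\omega_0)=0$. If $v$ splits, the completions at $w$ and $v$ coincide, and $\inv_w(\omega_0)=\inv_v(\omega_0)$. The claim now follows from \eqref{eq-inv0}.
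\end{proof}

\chapter{Counting periods}\label{ch-count}

In this chapter we prove Theorem \ref{main}. Assume that $P_1$ and $P_2$ are non-split in $L$, and fix a solution $\alpha\in L$ of \eqref{eq-main}. For each $e\ge1$ we build $2^e$ further solutions. We then check that their periods have length $O(e)$, and that few of them coincide.

\section{Symmetries of the equation}

\begin{lemma}\label{symmetries}
If $z\in L$ is a solution of \eqref{eq-main}, then so are $U^2/z$ and $z+Rf'/f$ for every $f\in K^\times$.
\end{lemma}
\begin{proof}
We have $z\ne0$ by Proposition \ref{norational}, and
\[
\Bigl(\frac{RU^2}{z}\Bigr)'=\frac{U^2(Rz)'}{z^2}=\frac{U^2(z^2+U^2)}{z^2}=U^2+\Bigl(\frac{U^2}{z}\Bigr)^2 .
\]
The second claim follows from \eqref{eq-forms}, because $\Car$ fixes $df/f$.
\end{proof}

Let $b=RP_1'/P_1=P_1'P_2$, a non-zero polynomial. Choose a prime $P$ which does not divide $Rb$, and set $G=RP'/P$. For $t\in\{0,b\}$, the map
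\[
z\longmapsto G+\frac{U^2}{z+t},
\qquad\text{with matrix}\quad
A_t=\begin{pmatrix}G&Gt+U^2\\1&t\end{pmatrix},
\]
sends solutions to solutions by Lemma \ref{symmetries}. For a word $\mathbf t=(t_1,\dots,t_e)\in\{0,b\}^e$, define
\[
A_{\mathbf t}=A_{t_e}\cdots A_{t_1},\qquad
\begin{pmatrix}x_{\mathbf t}\\y_{\mathbf t}\end{pmatrix}=A_{\mathbf t}\begin{pmatrix}\alpha\\1\end{pmatrix},\qquad
\Lambda_{\mathbf t}=k[X]\,x_{\mathbf t}+k[X]\,y_{\mathbf t}.
\]
Then $z_{\mathbf t}=x_{\mathbf t}/y_{\mathbf t}$ is a solution in $L$, and $\Lambda_{\mathbf t}=y_{\mathbf t}\Lambda(z_{\mathbf t})$.

\begin{lemma}\label{distinct}
For fixed $e$, the $2^e$ modules $\Lambda_{\mathbf t}$ are pairwise different.
\end{lemma}
\begin{proof}
The matrix $PA_t$ has polynomial entries, and modulo $P$ it is $RP'\left(\begin{smallmatrix}1&t\\0&0\end{smallmatrix}\right)$. Multiplying out gives
\[
P^eA_{\mathbf t}\equiv(RP')^e\begin{pmatrix}1&t_1\\0&0\end{pmatrix}\pmod P,
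\]
and $RP'$ is invertible modulo $P$.

Suppose that $\Lambda_{\mathbf s}=\Lambda_{\mathbf t}$. As $\alpha$ and $1$ are linearly independent over $K$, we have $A_{\mathbf s}=BA_{\mathbf t}$ with $B\in\mathrm{GL}_2(k[X])$. Then $P^eA_{\mathbf s}$ and $P^eA_{\mathbf t}$ have the same row space modulo $P$. So $s_1\equiv t_1\bmod P$, and $s_1=t_1$ because $P\nmid b$. Cancel the factor $A_{t_1}$ on the right and conclude by induction on $e$.
\end{proof}

\section{Length of the periods}

Choose a polynomial $M_0\ne0$ with $M_0\OO\subset\Lambda(\alpha)\subset M_0^{-1}\OO$, and let $M=M_0PU^2$. Since $\det A_t=U^2$, both $PA_t$ and $PU^2A_t^{-1}$ have polynomial entries. Therefore
\begin{equation}\label{eq-sandwich}
M^e\OO\subset\Lambda_{\mathbf t}\subset M^{-e}\OO
\qquad\text{for all }\mathbf t\in\{0,b\}^e .
\end{equation}
Fix a unit $\eta\in\OO^\times$ with $\eta\equiv1\bmod M^2\OO$ and $\rho=\ord\eta>0$. Neither $M$ nor $\eta$ depends on $e$.

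\begin{lemma}\label{short}
Let $r$ be the power of $2$ with $e\le r<2e$. Then $\eta^r\Lambda_{\mathbf t}=\Lambda_{\mathbf t}$ for all $\mathbf t\in\{0,b\}^e$, and the period of $z_{\mathbf t}$ has length at most $4(q-1)\rho e$.
\end{lemma}
\begin{proof}
In characteristic $2$ we have $\eta^{\pm r}-1=(\eta^{\pm1}-1)^r\in M^{2e}\OO$. By \eqref{eq-sandwich}, it follows that $(\eta^{\pm r}-1)\Lambda_{\mathbf t}\subset M^e\OO\subset\Lambda_{\mathbf t}$. This proves the first claim. The second follows from Proposition \ref{length}, applied to $z_{\mathbf t}$ and $\eta^r$.
\end{proof}

\section{Number of the periods}

Let $\kappa$ be the number of prime ideal factors of $M\OO$, counted with multiplicity.

\begin{lemma}\label{few}
At most $2\rho e\,(4e+1)^\kappa$ words $\mathbf t\in\{0,b\}^e$ lead to the same period.
\end{lemma}
\begin{proof}
Fix $\mathbf t$, and suppose that $z_{\mathbf s}$ has the same period as $z_{\mathbf t}$. By Lemma \ref{homothetic}, $\Lambda_{\mathbf s}=\lambda\Lambda_{\mathbf t}$ for some $\lambda\in L^\times$. Then \eqref{eq-sandwich} implies
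\[
M^{2e}\OO\subset\lambda\OO\subset M^{-2e}\OO .
\]
This leaves at most $(4e+1)^\kappa$ possibilities for the fractional ideal $\lambda\OO$, and each of them determines $\lambda$ up to a unit.

By Lemma \ref{short}, the module $\lambda\Lambda_{\mathbf t}$ depends only on $\lambda$ modulo the group generated by $k^\times$ and $\eta^r$. This group has index at most $r\rho\le2\rho e$ in $\OO^\times$. So there are at most $2\rho e\,(4e+1)^\kappa$ possibilities for $\Lambda_{\mathbf s}$. By Lemma \ref{distinct}, the same bound holds for $\mathbf s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The solution $\alpha$ exists by Theorem \ref{criterion}. For large $n$, let $e=\lfloor n/(4(q-1)\rho)\rfloor$. The periods of the $z_{\mathbf t}$ with $\mathbf t\in\{0,b\}^e$ are $(\deg R-1)$-bounded by Proposition \ref{bounded}. They have length at most $n$ by Lemma \ref{short}. By Lemma \ref{few}, their number is at least
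\[
\frac{2^e}{2\rho e\,(4e+1)^\kappa},
\]
which grows exponentially in $n$.
\end{proof}

\chapter{Primes which do not split}\label{ch-primes}

To apply Theorem \ref{main} we need two non-split primes of small degree. For an individual field they come from the Weil bound. In the family of all fields of a given genus, an elementary count gives much more.

\section{A single field}

\begin{proof}[Proof of Theorem \ref{allfields}]
Let $n=\lceil2\log_q(2g+2)\rceil$, so that $q^{n/2}\ge2g+2$. By Theorem \ref{main}, it suffices to find two non-split primes of degree at most $n$.

Suppose that there is at most one. Then at least $q^n-n$ elements of $\F_{q^n}$ are roots of split primes. Above each of them, and above infinity, the smooth projective curve with function field $L$ has two points defined over $\F_{q^n}$. The Weil bound \cite[Chapter 5]{St} gives
\[
2(q^n-n)+2\le q^n+1+2g\,q^{n/2}\le 2q^n+1-2q^{n/2},
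\]
that is, $2q^{n/2}+1\le2n$. This is false for all $q\ge2$ and $n\ge1$: for $n\ge4$ we have $2^{n/2}\ge n$, and the cases $n=1,2,3$ are checked directly.
\end{proof}

\section{The fields of given genus}

Let $\mathfrak m=\{h\in K\mid\ord h>0\}$. A real quadratic field has the form $K(y)$ with $\wp(y)=h\in K$. After subtracting from $y$ its polynomial part, we have $h\in\mathfrak m$. Conversely, for $h\in\mathfrak m$ the series $y=\sum_{i\ge0}h^{2^i}$ converges in $K_\infty$ and satisfies $\wp(y)=h$. Since $\mathfrak m\cap\wp(K)=\wp(\mathfrak m)$, the real quadratic fields correspond to the non-zero elements of
\[
H=\mathfrak m/\wp(\mathfrak m).
\]

We recall the standard description of these Artin--Schreier extensions \cite[Section 3.7]{St}. Each class has a representative $h$ whose poles $P$ all have odd order $2e_P-1$, and no other representative has a smaller pole order at $P$. These poles are exactly the ramified primes. With $M(L)=\prod P^{e_P}$, the genus is
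\[
g=\deg M(L)-1 .
\]
If a representative $h$ is regular at a prime $P$, then $P$ splits if and only if $h\bmod P$ has trace $0$ in $\F_2$.

For monic $M$, let $H_M\subset H$ be the image of the group of fractions $A/M^2$ with $\deg A<2\deg M$. The class of $L$ lies in $H_M$ exactly when $M(L)$ divides $M$. The fractions with image $0$ are the $\wp(B/M)$ with $\deg B<\deg M$, and $\wp$ is injective on $\mathfrak m$. So $|H_M|=q^{\deg M}$. By M\"obius inversion, for $M\ne1$ the number of fields with $M(L)=M$ is Euler's function
\[
\varphi(M)=\sum_{D\mid M}\mu(M/D)\,q^{\deg D}.
\]
Its generating function is
\begin{equation}\label{eq-euler}
\sum_M\varphi(M)\,z^{\deg M}=\prod_P\frac{1-z^{\deg P}}{1-(qz)^{\deg P}}=\frac{1-qz}{1-q^2z}.
\end{equation}
In particular, there are $(q-1)\,q^{2g+1}$ real quadratic fields of genus $g$.

\begin{lemma}\label{patterns}
Let $M\ne1$ be monic. Let $T$ be a set of primes not dividing $M$, whose degrees sum to at most $\sigma$. Prescribe for each prime in $T$ whether it is split or inert. Then the number of fields with $M(L)=M$ and this behaviour differs from $2^{-|T|}\varphi(M)$ by at most $q^\sigma$.
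\end{lemma}
\begin{proof}
For a non-empty subset $T'\subset T$, define a character of $H_M$ by
\[
\chi(h)=\prod_{P\in T'}(-1)^{\Tr(h\bmod P)},\qquad h=A/M^2 .
\]
Let $D\mid M$ with $2\deg D\ge\sigma$. By the Chinese remainder theorem, the fractions $A/D^2$ with $\deg A<2\deg D$ take all possible systems of values modulo the primes in $T'$. So $\chi$ is non-trivial on $H_D$, and
\[
\Bigl|\sum_{M(L)=M}\chi(L)\Bigr|
=\Bigl|\sum_{D\mid M}\mu(M/D)\sum_{h\in H_D}\chi(h)\Bigr|
\le\sum_{0\le 2i<\sigma}q^{2i}\le q^\sigma .
\]
Now expand the indicator function of the prescribed behaviour in the $2^{|T|}$ characters belonging to the subsets of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Every element of $\F_{q^d}$ is a root of a prime of degree at most $d$, so $N_d\ge q^d/d$. Let $S$ be the set of these $N=N_d$ primes. The sum $\sigma$ of their degrees is at most $q+\dots+q^d\le2q^d$.

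Let $\pi_g(d)$ be the proportion of fields of genus $g$ with $m(L)>2d-1$. By Theorem \ref{main}, in such a field at most one prime of $S$ is non-split. Fix $M=M(L)$, and apply Lemma \ref{patterns} to the primes in $S$ which do not divide $M$. There are three cases.
\begin{itemize}
\item If two or more primes of $S$ divide $M$, there is no such field.
\item If exactly one does, only one of the $2^{N-1}$ behaviours is possible.
\item If none does, only $N+1$ of the $2^N$ behaviours are possible.
\end{itemize}
In each case we get at most $(N+1)\bigl(2^{-N}\varphi(M)+q^\sigma\bigr)$ fields. Sum over the $q^{g+1}$ monic $M$ of degree $g+1$, and divide by $(q-1)q^{2g+1}$. Using $N+1\le q^\sigma$, we find
\begin{equation}\label{eq-proportion}
\pi_g(d)\le(N_d+1)\,2^{-N_d}+q^{2\sigma-g}\le(N_d+1)\,2^{-N_d}+q^{\,4q^d-g}.
\end{equation}

The mean of $m(L)$ is at most $1+2\sum_{d\ge1}\pi_g(d)$. By Theorem \ref{allfields}, only $O(\log g)$ terms of this sum are non-zero. For large $g$, let $d_0$ be the largest integer with $8q^{d_0}\le g$. For $d\le d_0$, the last term in \eqref{eq-proportion} is at most $q^{-g/2}$. For $d>d_0$ we have $\pi_g(d)\le\pi_g(d_0)$, which is $o(1/\log g)$ because $N_{d_0}\ge g/(8qd_0)$.

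Finally, the $N_d$ increase strictly from $N_1=q$. So the upper limit of the mean is at most
\[
1+2\sum_{N\ge q}(N+1)\,2^{-N}=1+(q+2)\,2^{2-q}.
\qedhere
\]
\end{proof}

\section{The base field with two elements}

\begin{proof}[Proof of Theorem \ref{binary}]
Theorem \ref{main} shows that 3 implies 2, and 2 clearly implies 1. If 1 holds, then $L$ contains a series $[0,a_1,a_2,\dots]$ with all $a_n$ linear. By Proposition \ref{baumsweet}, it solves \eqref{eq-main} for $R=X(X+1)$ and $U=1$. Theorem \ref{criterion} then gives 3.

It remains to compute the proportion. Restricting \eqref{eq-euler} to the $M$ coprime to one linear prime multiplies it by $(1-2z)/(1-z)$. This factor takes the value $2/3$ at the dominant pole $z=1/4$. Hence a given linear prime is unramified in a proportion tending to $2/3$ of the fields, and both are unramified in a proportion tending to $4/9$.

By Lemma \ref{patterns}, a given linear prime splits in a proportion tending to $1/3$, and both split in a proportion tending to $1/9$. So the proportion in which neither splits tends to $1-2/3+1/9=4/9$.
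\end{proof}

\chapter{Examples}

We illustrate the theorems, and the case which they leave open. In the first two sections $q=2$.

\section{Linear partial quotients in every genus}

Let $e\ge2$, and let $L=K(y)$ with $\wp(y)=X^{1-2e}$. This field has genus $e-1$. The element $X^ey$ and its conjugate are the roots of $z^2+X^ez+X$. The root of negative order has the expansion
\[
\bigl[\,\overline{X^e,\;X^{e-1}}\,\bigr],
\]
so its partial quotients grow with the genus. However, $X$ is ramified and $X+1$ is inert in $L$. By Theorem \ref{main}, the field has exponentially many periods made of linear polynomials.

For $e=2$, one of them belongs to
\[
\alpha=\bigl[\,\overline{X,\;X+1,\;X+1}\,\bigr],
\qquad X^2\alpha^2+X^3\alpha+X^2+X+1=0 .
\]
Indeed $\wp(\alpha/X+X^{-2})=X^{-3}$, so $\alpha\in L$.

\section{A field without linear periods}

Let $Q=X^2+X+1$, and let $L=K(y)$ with $\wp(y)=X/Q^2$. Here $X$ splits, $X+1$ is inert and $Q$ is ramified. Theorem \ref{binary} rules out periods made of linear polynomials. Theorem \ref{main}, applied to $X+1$ and $Q$, then gives $m(L)=2$.

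For these two primes we have $R=X^3+1$, and we may take $U=1$. A solution of \eqref{eq-main} in $L$ is
\[
\alpha=\bigl[\,\overline{X^2+X+1,\;X+1,\;X+1}\,\bigr],
\qquad \alpha^2+Q\alpha+X=0 .
\]

\section{Fields in which all small primes split}\label{sec-limit}

Let $A$ be the product of all primes of degree at most $d$, and let $Q$ be a prime with $\deg Q>\deg A$. The equation $\wp(y)=A/Q$ defines a real quadratic field in which every prime of degree at most $d$ splits. By Theorem \ref{criterion}, an equation \eqref{eq-main} can be solved in this field only if $\deg R\ge2d+2$.

So these equations alone cannot give a bound for $m(L)$ which holds for every $L$. Whether $m(L)$ stays bounded along such a sequence of fields remains open.

\begin{thebibliography}{dMT}

\bibitem[BS]{BS} L. E. Baum and M. M. Sweet, \emph{Badly approximable power series in characteristic 2}, Ann. of Math. 105 (1977), 573--580.

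\bibitem[Ko]{Ko} E. R. Kolchin, \emph{Rational approximation to solutions of algebraic differential equations}, Proc. Amer. Math. Soc. 10 (1959), 238--244.

\bibitem[La]{La} A. G. B. Lauder, \emph{Continued fractions of Laurent series with partial quotients from a given set}, Acta Arith. 90 (1999), 251--271.

\bibitem[Ma]{Ma} F. Malagoli, \emph{Continued fractions in function fields: polynomial analogues of McMullen's and Zaremba's conjectures}, Ph.D. thesis, Pisa, 2017.

\bibitem[dMT]{dMT} B. de Mathan and O. Teuli\'e, \emph{Probl\`emes diophantiens simultan\'es}, Monatsh. Math. 143 (2004), 229--245.

\bibitem[Mc]{Mc} C. T. McMullen, \emph{Uniformly Diophantine numbers in a fixed real quadratic field}, Compos. Math. 145 (2009), 827--844.

\bibitem[Me]{Me} P. Mercat, \emph{Construction de fractions continues p\'eriodiques uniform\'ement born\'ees}, J. Th\'eor. Nombres Bordeaux 25 (2013), 111--146.

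\bibitem[MS]{MS} J. P. Mesirov and M. M. Sweet, \emph{Continued fraction expansions of rational expressions with irreducible denominators in characteristic 2}, J. Number Theory 27 (1987), 144--148.

\bibitem[Ro]{Ro} M. Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem[Sc]{Sc} W. M. Schmidt, \emph{On continued fractions and Diophantine approximation in power series fields}, Acta Arith. 95 (2000), 139--166.

\bibitem[Sh]{Sh} I. D. Shkredov, \emph{On some results of Korobov and Larcher and Zaremba's conjecture}, arXiv:2603.14116.

\bibitem[St]{St} H. Stichtenoth, \emph{Algebraic function fields and codes}, second edition, Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem[Ta]{Ta} J. Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) 1 (1968), 149--159.

\bibitem[Wi]{Wi} S. M. J. Wilson, \emph{Limit points in the Lagrange spectrum of a quadratic field}, Bull. Soc. Math. France 108 (1980), 137--141.

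\bibitem[Zh]{Zh} X. Zhang, \emph{Expansion in $\mathrm{SL}_2(\mathbb Z/q\mathbb Z)$ and Zaremba's conjecture}, arXiv:2605.02518.

\end{thebibliography}
\end{document}
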